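\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\RR{\mathbb R}
\def\PP{\mathbb P}
\def\cc{\mathfrak c}
\def\lc{\mathfrak l}
\def\res{{\upharpoonright}}
\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vc}{vc}

\title[Uncountable list-chromatic numbers]{Semialgebraic and analytic graphs having uncountable list-chromatic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C15, 05C63, 03E15, 03E35, 03C64}

\begin{document}

\begin{abstract}
Schmerl characterized the $\sigma$-semialgebraic graphs whose list-chromatic and coloring numbers are countable, and Adams and Zapletal extended this to analytic graphs (Theorem~1.1). We pass from $\aleph_0$ to all infinite cardinals. For $\sigma$-semialgebraic graphs, and for their analogues in any o-minimal expansion of the real field, three subgraphs determine every uncountable value of both parameters (Theorem~1.2). A closed graph of VC-dimension $d$ either contains a perfect rectangle or has coloring number at most $\aleph_d$, and the same holds for analytic graphs with $\aleph_{d+1}$ (Theorem~1.4). For each $d\geq 3$, the bound $\aleph_d$ is consistently attained by both parameters (Theorem~1.5). In particular, the classification cannot be extended in ZFC to all compact graphs.
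\end{abstract}

\maketitle

{\bf \S1.\@ Introduction.} We fix notation in 1.1, describe the classes of graphs to be studied in 1.2, review earlier work in 1.3, and state our results in 1.4.

\smallskip

{\it 1.1.\@ Graphs and their parameters.} We work in ZFC and write $\cc=2^{\aleph_0}$. The edge set of a graph $G=(V,E)$ is a symmetric, irreflexive subset of $V^2$. We write $N(x)$ for the set of neighbors of $x$, and $N(F)$ for the set of common neighbors of the members of $F$, with $N(\varnothing)=V$.

The chromatic number is $\chi(G)$. The {\it list-chromatic number} $\chi_\ell(G)$ is the least $\kappa$ such that, however lists of $\kappa$ colors are assigned to the vertices, a proper coloring can be chosen from the lists. The {\it coloring number} $\col(G)$ is the least $\kappa$ such that, in some well-ordering of $V$, each vertex has fewer than $\kappa$ earlier neighbors. These parameters do not increase on passing to subgraphs, and $\chi(G)\leq\chi_\ell(G)\leq\col(G)\leq|V|$.

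To {\it contain} a graph is to have a subgraph, not necessarily induced, isomorphic to it. We let $K(\kappa)$ be the complete graph on $\kappa$ vertices and $K(\kappa,\lambda)$ the complete bipartite graph with parts of sizes $\kappa$ and $\lambda$. The {\it Cantor graph} has vertex set $2^{<\omega}\cup 2^\omega$, each infinite sequence being joined to its finite initial segments. (This graph and the Cantor graph of \cite{s} contain each other.) Thus $K(\cc)$ contains a $K(\cc,\cc)$, which contains a Cantor graph. We set
$$
\lc=\chi_\ell(K(\cc,\cc)).
$$

A set $Z\subseteq V$ is {\it shattered} if each of its subsets has the form $Z\cap N(y)$. The {\it VC-dimension} $\vc(G)$ is the supremum of the sizes of the finite shattered sets. We call $G$ {\it stable} if there are no vertices $a_i,b_i$ $(i<\omega)$ such that $a_i$ is adjacent to $b_j$ exactly when $i\leq j$.

\smallskip

{\it 1.2.\@ Definable graphs.} A graph $(V,E)$ with $V\subseteq\RR^n$ is {\it $\sigma$-definable} if there is an o-minimal expansion of the ordered field of reals such that $V$ and $E$ are countable unions of sets definable in it with parameters. The field itself gives the {\it $\sigma$-semialgebraic} graphs. These include the $\sigma$-algebraic graphs and, in particular, the graph ${\bf X}_n(D)$ joining two points of $\RR^n$ when their distance lies in a given countable set $D$ of positive reals.

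A graph is {\it analytic} if $V$ is a Polish space and $E$ is an analytic subset of $V^2$. It is {\it closed} if, moreover, the union of $E$ with the diagonal is closed, and {\it compact} if $V$ and $E$ are both compact. A {\it perfect rectangle} in an analytic graph is a set $P\times Q\subseteq E$ where $P$ and $Q$ are Cantor sets, that is, homeomorphic copies of $2^\omega$. A graph with a perfect rectangle contains a $K(\cc,\cc)$.

Adding isolated vertices affects none of our statements about $\sigma$-definable graphs. We therefore take their vertex set to be $\RR^n$, which makes them analytic.

\smallskip

{\it 1.3.\@ The Background.} Komj\'ath \cite{k11} determined when $\chi_\ell({\bf X}_n(D))$ is countable. Schmerl \cite{s} generalized this by giving noncontainment characterizations for semialgebraic, $\sigma$-algebraic and $\sigma$-semialgebraic graphs. The last of these is the $\sigma$-semialgebraic case of the following theorem.

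\bigskip

{\sc Theorem 1.1}: (Schmerl \cite{s}; Adams \& Zapletal \cite[\S6]{az}) {\em For an analytic graph $G$, the following are equivalent$:$

$(1)$ $\chi_\ell(G)\leq\aleph_0;$

$(2)$ $\col(G)\leq\aleph_0;$

$(3)$ $G$ contains no Cantor graph.}

\bigskip

Chodounsk\'y and Zapletal \cite{cz} later described countable coloring number by means of a game. These results separate the countable values from the uncountable ones, but they do not say which uncountable values occur, or whether $\chi_\ell$ and $\col$ continue to agree. For arbitrary graphs, their agreement depends on additional set-theoretic hypotheses; see Komj\'ath \cite{k13} and Usuba \cite{u}. Definability does not by itself exclude cardinals between $\aleph_1$ and $\cc$: Shelah \cite{sh} showed that, consistently, for each successor $\alpha<\omega_1$ some Borel set contains a square of side $\aleph_\alpha$ but no perfect square.

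\smallskip

{\it 1.4.\@ Main Results.} The first theorem determines all the uncountable values for Schmerl's graphs, and more generally for $\sigma$-definable ones.

\bigskip

{\sc Theorem 1.2}: {\em Every $\sigma$-definable graph $G$ satisfies exactly one of the following$:$

$(1)$ $G$ contains no Cantor graph, and $\chi_\ell(G)\leq\col(G)\leq\aleph_0;$

$(2)$ $G$ contains a Cantor graph but no $K(\cc,\cc)$, and $\chi_\ell(G)=\col(G)=\aleph_1;$

$(3)$ $G$ contains a $K(\cc,\cc)$ but no $K(\cc)$, and $\chi_\ell(G)=\lc$, $\col(G)=\cc;$

$(4)$ $G$ contains a $K(\cc)$, and $\chi(G)=\chi_\ell(G)=\col(G)=\cc$.

\noindent In the first three cases, $\chi(G)\leq\aleph_0$.}

\bigskip

Case (1) comes from Theorem~1.1. The other cases immediately give a noncontainment characterization at each remaining cardinal.

\bigskip

{\sc Corollary 1.3}: {\em Let $G$ be $\sigma$-definable and $\aleph_1\leq\kappa<\cc$.

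$(1)$ $\col(G)\leq\kappa$ iff $G$ contains no $K(\cc,\cc)$.

$(2)$ If $\kappa<\lc$, then $\chi_\ell(G)\leq\kappa$ iff $G$ contains no $K(\cc,\cc)$.

$(3)$ If $\kappa\geq\lc$, then $\chi_\ell(G)\leq\kappa$ iff $G$ contains no $K(\cc)$.}

\bigskip

The cardinal $\lc$ cannot be eliminated. It equals $\cc$ if $2^{<\cc}=\cc$, but $\aleph_1=\lc<\cc$ and $\aleph_1<\lc<\cc$ are also consistent (Proposition~2.6). For example, if $n\geq4$ and $D$ is countable and nonempty, then ${\bf X}_n(D)$ contains a $K(\cc,\cc)$, formed by two orthogonal circles, and has countable chromatic number \cite{k94}. Hence $\chi_\ell({\bf X}_n(D))=\lc$. So the list-chromatic number of the unit-distance graph in $\RR^4$ is not determined by the size of the continuum.

The second theorem goes beyond Theorem~1.1 in the setting of Polish spaces.

\bigskip

{\sc Theorem 1.4}: {\em Let $1\leq d<\omega$. Suppose that $G$ has no perfect rectangle and is the union of analytic graphs $G_i$ $(i<\omega)$ on one Polish space.

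$(1)$ If every $G_i$ is stable, then $\col(G)\leq\aleph_1$.

$(2)$ If every $G_i$ is closed and $\vc(G_i)\leq d$, then $\col(G)\leq\aleph_d$.

$(3)$ If $\vc(G_i)\leq d$ for every $i$, then $\col(G)\leq\aleph_{d+1}$.}

\bigskip

Thus the coloring number of an analytic graph of finite VC-dimension is either less than $\aleph_\omega$ or equal to $\cc$. If its VC-dimension is at most $d$ and $\aleph_{d+1}\leq\kappa<\lc$, then each of $\chi_\ell(G)\leq\kappa$ and $\col(G)\leq\kappa$ is equivalent to the absence of a $K(\cc,\cc)$.

The third theorem shows that the bound in (2) is optimal for $d\geq3$. It also shows that Theorem~1.2, unlike Theorem~1.1, cannot be proved for all analytic graphs.

\bigskip

{\sc Theorem 1.5}: {\em Assume GCH. Let $3\leq d<\omega$, and let $\lambda\geq\aleph_d$ be a successor cardinal. In some forcing extension preserving all cardinals $\leq\lambda$, we have $\cc=2^{<\cc}=\lambda$, and there is a compact bipartite graph $G$ containing no $K(\aleph_0,\aleph_0)$ such that
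$$
\vc(G)=d\quad\mbox{and}\quad\chi_\ell(G)=\col(G)=\aleph_d.
$$}

We do not know whether this holds for $d=2$, or whether $\aleph_{d+1}$ can be lowered to $\aleph_d$ in Theorem~1.4(3). Theorems~1.2, 1.4 and 1.5 are proved in \S\S2, 3 and 4.

\bigskip

{\bf \S2.\@ Proving Theorem 1.2 on $\sigma$-definable graphs.} We begin with three lemmas about arbitrary graphs. The first two are standard (compare \cite{eh,k13}) and will be used again later. In both, $\kappa$ is an infinite cardinal.

\bigskip

{\sc Lemma 2.1}: {\em Let $A,B$ be disjoint sets of vertices of $G$ such that $|A|=\kappa$ and every member of $B$ has $\kappa$ neighbors in $A$. If $|B|>\kappa$, then $\col(G)>\kappa$. If $|B|\geq2^\kappa$, then $\chi_\ell(G)>\kappa$.}

\bigskip

{\it Proof}. Suppose that $|B|>\kappa$ and that a well-ordering witnesses $\col(G)\leq\kappa$. At most $\kappa$ vertices are earlier neighbors of members of $A$. Any other $b\in B$ comes after all its $\kappa$ neighbors in $A$, which is impossible.

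Now suppose that $|B|\geq2^\kappa$. Give the members of $A$ pairwise disjoint lists of size $\kappa$. To the $2^\kappa$ colorings $f$ of $A$ from these lists assign distinct vertices $b_f\in B$, and give $b_f$ the list $f[N(b_f)\cap A]$. No $f$ extends properly to $b_f$. \qed

\bigskip

In particular, $\col(K(\cc,\cc))=\cc$ and $\aleph_1\leq\lc\leq\cc$. Moreover, $\lc>\kappa$ whenever $2^\kappa=\cc$.

A {\it $\kappa$-cover} of $G$ is a function $H$ assigning to each vertex a set of at most $\kappa$ vertices, so that $x\in H(y)$ or $y\in H(x)$ for every edge $\langle x,y\rangle$.

\bigskip

{\sc Lemma 2.2}: {\em $\col(G)\leq\kappa^+$ iff $G$ has a $\kappa$-cover. Consequently, the property $\col(G)\leq\kappa^+$ is preserved by countable unions of graphs.}

\bigskip

{\it Proof}. Given a suitable well-ordering, let $H(x)$ be the set of earlier neighbors of $x$. Conversely, let $H$ be a $\kappa$-cover. Enumerate the vertices as $x_\xi$, and let $C_\xi$ be the closure of $\{x_\xi\}$ under $H$, so that $|C_\xi|\leq\kappa$. Well-order $V$ so that the blocks $C_\xi\setminus\bigcup_{\zeta<\xi}C_\zeta$ occur in the order of their indices. If a neighbor $x$ of $y$ lies in an earlier block, then $y\notin H(x)$, so $x\in H(y)$. Hence $y$ has at most $\kappa$ earlier neighbors. For the last assertion, take the pointwise union of the covers. \qed

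\bigskip

{\sc Lemma 2.3}: {\em If $G$ has at most $\cc$ vertices and $\chi(G)\leq\aleph_0$, then $\chi_\ell(G)\leq\lc$.}

\bigskip

{\it Proof}. Let $\mathcal L$ be a nonempty family of at most $\cc$ sets, each of size $\lc$. We first find a set $S$ such that $|L\cap S|=|L\setminus S|=\lc$ for all $L\in\mathcal L$. Partition each $L$ into $\lc$ pieces of size $\lc$. There are at most $\cc$ pieces altogether, so we can assign them as lists to the vertices of $K(\cc,\cc)$ with every piece occurring in both parts. Choose a proper coloring from these lists, and let $S$ be the set of colors used on the first part. Every piece has an element in $S$ and an element outside $S$, as required.

Now let $\mathcal L$ be the family of lists in an assignment of lists of size $\lc$ to $G$. Obtain $S_0$ as above, repeat the argument with $\{L\setminus S_0:L\in\mathcal L\}$, and continue. This gives pairwise disjoint sets $S_0,S_1,\ldots$, each meeting every list. Partition $V$ into independent sets $V_0,V_1,\ldots$, and give each $x\in V_i$ a color from its list that lies in $S_i$. \qed

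\bigskip

For the next two lemmas, let $G=(\RR^n,E)$ be $\sigma$-definable. By naming parameters and passing to a reduct, we obtain an o-minimal expansion of the real field in a countable language such that $E=\bigcup_{i<\omega}E_i$ with each $E_i$ $\varnothing$-definable. We use these standard facts \cite{vdd,ps}.

\begin{itemize}
\item[(O1)] Definable closure $\dcl$ is a pregeometry on $\RR$, and the closure of a finite set is countable.
\item[(O2)] If a $\varnothing$-definable subset of $\RR^m$ contains a $\dcl$-independent tuple, then it contains a neighborhood of that tuple.
\item[(O3)] A subset of $\RR^n$ definable over $w$ either has cardinality $\cc$ or is a finite subset of $\dcl(w)^n$.
\end{itemize}

Fix a basis $T$ of $\RR$ for $\dcl$. For $x\in\RR^n$, there is a smallest set $\supp(x)\subseteq T$ whose closure contains the coordinates of $x$, and this set is finite. Supports, together with the rational boxes used below, are a device of Schmerl's for algebraic hypergraphs \cite{s14,s17}.

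\bigskip

{\sc Lemma 2.4}: {\em If $G$ contains no $K(\cc,\cc)$, then $\col(G)\leq\aleph_1$.}

\bigskip

{\it Proof}. We claim that the supports of adjacent vertices are comparable under inclusion. It then follows that $H(x)=\dcl(\supp(x))^n$ is an $\aleph_0$-cover, and Lemma~2.2 applies.

Suppose instead that $\langle x,y\rangle\in E_i$, $s\in\supp(x)\setminus\supp(y)$ and $t\in\supp(y)\setminus\supp(x)$. Let $w$ list the remaining members of $\supp(x)\cup\supp(y)$. There are total $\varnothing$-definable functions $f,g$ with $x=f(s,w)$ and $y=g(t,w)$. By (O2), there are open intervals $I\ni s$ and $J\ni t$, with rational endpoints, such that
$$
f(I,w)\times g(J,w)\subseteq E_i.
$$
Both factors are definable over $w$. They contain $x$ and $y$, respectively, neither of which is in $\dcl(w)^n$. By (O3), both have cardinality $\cc$. They are disjoint because $E$ is irreflexive. So $G$ contains a $K(\cc,\cc)$. \qed

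\bigskip

For $\sigma$-semialgebraic graphs, Lemma~2.4 can also be deduced from \cite[Theorem~1.5]{s} and Lemma~2.2. The next lemma is known for $\sigma$-algebraic graphs (see \cite[\S2]{s17}), and Zapletal \cite{z} proved an analogue for closed Noetherian graphs. In the absence of Noetherianity, we reduce the problem to open graphs.

We need the open graph dichotomy (see Todor\v cevi\'c \cite{t}): {\em a graph on $\RR^k$ with an open edge set either has countable chromatic number or contains a $K(\cc)$.} To recall the proof, delete all open sets that induce countably chromatic subgraphs. Their union is countably chromatic. If the remaining closed set is nonempty, then each of its nonempty relatively open subsets contains an edge, and so contains two nonempty relatively open sets completely joined to each other. A Cantor scheme then produces the clique.

\bigskip

{\sc Lemma 2.5}: {\em If $G$ contains no $K(\cc)$, then $\chi(G)\leq\aleph_0$.}

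\bigskip

{\it Proof}. Suppose that $f:\RR^m\to\RR^n$ is $\varnothing$-definable, $\varnothing\neq J\subseteq m$ and $w\in\RR^{m\setminus J}$. Let $O(f,J,w)$ be the graph on $\RR^J$ whose edge set is the interior of
$$
\{\langle u,v\rangle:\langle f(u\cup w),f(v\cup w)\rangle\in E\}.
$$
The map $u\mapsto f(u\cup w)$ sends each clique of this graph injectively onto a clique of $G$. By the open graph dichotomy, we can fix a proper coloring $c_{f,J,w}:\RR^J\to\omega$ of $O(f,J,w)$.

For $x\in\RR^n$, let $t_x\in\RR^m$ enumerate $\supp(x)$ in increasing order. Choose a $\varnothing$-definable $f_x:\RR^m\to\RR^n$ with $f_x(t_x)=x$, and a box $B_x\ni t_x$ whose sides are pairwise disjoint rational intervals. The color of $x$ consists of $m$, $f_x$, $B_x$ and the finite family of numbers
$$
c_{f_x,\,J,\,t_x\res(m\setminus J)}(t_x\res J)\qquad(\varnothing\neq J\subseteq m).
$$
There are only countably many colors.

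Suppose that $\langle x,y\rangle\in E_i$ and that $x,y$ have the same color. Put $f=f_x=f_y$ and $J=\{j<m:t_x(j)\neq t_y(j)\}$. Since $x\neq y$, the set $J$ is nonempty. Let $u=t_x\res J$ and $v=t_y\res J$, and let $w$ be the common restriction of $t_x$ and $t_y$ to $m\setminus J$. As the sides of $B_x=B_y$ are disjoint, the entries of $u,v,w$ are distinct members of $T$. By (O2), the relation
$$
\langle f(u'\cup w),f(v'\cup w)\rangle\in E_i
$$
holds for all $\langle u',v'\rangle$ near $\langle u,v\rangle$. So $u,v$ are adjacent in $O(f,J,w)$, and $c_{f,J,w}(u)\neq c_{f,J,w}(v)$. This contradicts the equality of the colors. \qed

\bigskip

{\it Proof of Theorem~1.2}. The containment conditions in (1)--(4) are exclusive and exhaustive. In the first three cases, Lemma~2.5 gives $\chi(G)\leq\aleph_0$.

\noindent Case (1): This is Theorem~1.1.

\noindent Case (2): Theorem~1.1 gives $\chi_\ell(G)\geq\aleph_1$, and Lemma~2.4 gives $\col(G)\leq\aleph_1$.

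\noindent Case (3): The copy of $K(\cc,\cc)$ gives $\col(G)=\cc$ and $\chi_\ell(G)\geq\lc$, and Lemma~2.3 gives $\chi_\ell(G)\leq\lc$.

\noindent Case (4): Here $\chi(G)=\cc=|V|$. \qed

\bigskip

A routine genericity argument justifies the remarks about $\lc$ in 1.4.

\bigskip

{\sc Proposition 2.6}: {\em Assume GCH, and let $\kappa\leq\lambda$ be uncountable regular cardinals. There is a cardinal-preserving extension in which $\lc=\kappa$ and $\cc=\lambda$.}

\bigskip

{\it Proof}. Add a generic $g:\lambda^+\to2$ using partial functions of size less than $\kappa$, and then add $\lambda$ Cohen reals. The first forcing is $\kappa$-closed and $\kappa^+$-c.c., and the second is c.c.c. The two steps form a $\kappa^+$-c.c.\ product that preserves cardinals. In the extension, $2^\mu=\lambda$ for $\aleph_0\leq\mu<\kappa$, so $\cc=\lambda$ and $\lc\geq\kappa$.

Consider an assignment of lists of size $\kappa$ to $K(\lambda,\lambda)$. We may suppose that the lists are subsets of $\lambda$. By the chain condition, the assignment belongs to the model generated by the Cohen reals and $g\res\delta$, for some $\delta<\lambda^+$. The rest of $g$ is generic over this model. Since a condition decides fewer than $\kappa$ values, the function $h(\xi)=g(\delta+\xi)$ takes both values on every list. Use colors from $h^{-1}(0)$ on one part and from $h^{-1}(1)$ on the other. Thus $\lc\leq\kappa$. \qed

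\bigskip

{\bf \S3.\@ Proving Theorem 1.4 on analytic graphs.} Call a set $A$ of vertices {\it thick} if $N(F)$ is uncountable for every finite $F\subseteq A$. The first lemma adapts the closure argument of Erd\H os and Hajnal \cite{eh}, as presented in \cite[\S2]{s}.

\bigskip

{\sc Lemma 3.1}: {\em If $\kappa$ is infinite and every thick set in $G$ has size at most $\kappa$, then $\col(G)\leq\kappa^+$.}

\bigskip

{\it Proof}. Call $M\subseteq V$ {\it full} if $N(F)\subseteq M$ whenever $F\subseteq M$ is finite and $N(F)$ is countable. Every $Y\subseteq V$ lies in a least full set, whose size is at most $|Y|+\aleph_0$, and the union of a nonempty chain of full sets is full. If $M$ is full and $x\notin M$, then $N(x)\cap M$ is thick, since $x\in N(F)\setminus M$ for each of its finite subsets $F$. Hence $|N(x)\cap M|\leq\kappa$.

We show by induction on $|M|$ that the subgraph induced by a full set $M$ has a $\kappa$-cover. This is trivial if $|M|\leq\kappa$. Otherwise, $M$ is the union of a continuous increasing chain of full sets $M_\alpha$ of smaller cardinality, with $\kappa$-covers $H_\alpha$. Let $H=H_0$ on $M_0$, and put
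$$
H(x)=H_{\alpha+1}(x)\cup(N(x)\cap M_\alpha)\qquad(x\in M_{\alpha+1}\setminus M_\alpha).
$$
This is a $\kappa$-cover. Take $M=V$ and apply Lemma~2.2. \qed

\bigskip

{\sc Lemma 3.2}: {\em Let $G$ be an analytic graph with no perfect rectangle, and let $P\subseteq V$ be a Cantor set. Then
$$
D(P)=\{a\in V:N(a)\cap P\mbox{ is nonmeager in }P\}
$$
is countable.}

\bigskip

{\it Proof}. The set of points at which an analytic relation has a nonmeager section is analytic \cite[29.22]{kec}. So if $D(P)$ is uncountable, it contains a Cantor set $Q$. The set $E\cap(Q\times P)$ has the Baire property, and it is nonmeager in $Q\times P$ by the Kuratowski--Ulam theorem. But every nonmeager subset of $2^\omega\times2^\omega$ with the Baire property contains a product of two Cantor sets \cite[19.6]{kec}. \qed

\bigskip

To obtain shattered sets, we combine Lemma~3.2 with Kuratowski's construction of free sets \cite{kur}. Free sets were used similarly by Bays, Ben-Neria, Kaplan and Simon \cite[Proposition~3.3]{bbks}, who showed that a cofinal family of finite subsets of $\aleph_n$ has VC-dimension greater than $n$.

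\bigskip

{\it Proof of Theorem~1.4}. By Lemma~2.2, we may assume that $G$ is one of the $G_i$. By Lemma~3.1, it suffices to show that a thick set $A$ has size at most $\aleph_0$ in (1), at most $\aleph_{d-1}$ in (2), and at most $\aleph_d$ in (3).

For each finite $F\subseteq A$, the set $N(F)$ is analytic and uncountable, so we can choose a Cantor set $P_F\subseteq N(F)$. For $Y\subseteq A$, put
$$
Y^*=Y\cup\bigcup\{D(P_F):F\subseteq Y\mbox{ is finite}\}.
$$
By Lemma~3.2, $|Y^*|\leq|Y|+\aleph_0$.

For (1), suppose that $A$ is uncountable, and choose $a_i\in A\setminus\{a_j:j<i\}^*$ for $i<\omega$. Given $j$, let $F=\{a_0,\ldots,a_j\}$. Each $N(a_i)$ with $i>j$ is meager in $P_F$, so some $b_j\in P_F$ avoids all these sets. Then $a_i$ is adjacent to $b_j$ iff $i\leq j$, and $G$ is not stable.

For (2) and (3), we make a common construction. Suppose that $|A|\geq\aleph_m$, where $1\leq m<\omega$. Shrinking $A$, assume that $|A|=\aleph_m$. Choose $A_0\subseteq A_1\subseteq\cdots\subseteq A_m=A$ with $|A_j|=\aleph_j$ and $A_0$ dense in $A$. For $j=m,m-1,\ldots,1$, in this order, choose
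$$
z_j\in A_j\setminus(A_{j-1}\cup\{z_{j+1},\ldots,z_m\})^*.
$$
These points are distinct and lie outside $A_0$. Since $z_i\in A_{j-1}$ for $i<j$, we have:
\begin{quote}
$(*)$ {\em If $F\subseteq A_0\cup\{z_1,\ldots,z_m\}$ is finite, $1\leq j\leq m$ and $z_j\notin F$, then $N(z_j)$ is meager in $P_F$.}
\end{quote}

For (3), suppose that $|A|\geq\aleph_{d+1}$, and take $m=d+1$ and $Z=\{z_1,\ldots,z_m\}$. For each $F\subseteq Z$, $(*)$ gives $y\in P_F$ with $N(y)\cap Z=F$. So $Z$ is shattered, contradicting $\vc(G)\leq d$.

For (2), suppose that $|A|\geq\aleph_d$ and take $m=d$. Closedness will supply one more point. For $F\subseteq\{z_1,\ldots,z_d\}$, the set
$$
C_F=\{a\in V:P_F\subseteq N(a)\cup\{a\}\}
$$
is closed, and it is countable because $C_F\subseteq D(P_F)$. The union of these finitely many sets is closed and countable, whereas the closure of $A_0$ is uncountable. So we can choose $z_0\in A_0$ outside all the $C_F$.

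Let $Z=\{z_0,\ldots,z_d\}$ and $F\subseteq Z$. If $z_0\in F$, put $U=P_F$. Otherwise, put $U=P_F\setminus(N(z_0)\cup\{z_0\})$. In either case, $U$ is nonempty and relatively open in $P_F$. By $(*)$, some $y\in U$ is adjacent to no $z_j\notin F$ with $j\geq1$. Then $N(y)\cap Z=F$. Again a set of size $d+1$ is shattered, a contradiction. \qed

\bigskip

{\bf \S4.\@ Proving Theorem 1.5 on compact graphs.} The graph will be an inverse limit of finite graphs supplied by a generic filter. Forcing a Borel relation together with a large configuration inside it is a method of Shelah \cite{sh}. The constructions of cofinal families of small VC-dimension in \cite{bbks} and by Ben-Neria, Kaplan and Peterzil \cite{bkp} are also related; the exclusion of ``forks'' below was suggested by the first of these. We start from the following theorem.

\bigskip

{\sc Theorem 4.1}: (Baumgartner \cite[\S6]{b}) {\em Assume GCH, and let $\kappa<\lambda$ be uncountable regular cardinals. In some cardinal-preserving forcing extension there are $\lambda$ subsets of $\kappa$, each of size $\kappa$, whose pairwise intersections are countable.}

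\bigskip

Put $n=d-1\geq2$ and $\kappa=\aleph_n$. Apply Theorem~4.1, and then add a Cohen subset of $\lambda$ with conditions of size less than $\lambda$. The second step preserves the family and all cardinals $\leq\lambda$, and it forces $\lambda^{<\lambda}=\lambda$. The resulting model is our new ground model. In it, let $A=\kappa$, let $B$ be a set of size $\lambda$ disjoint from $A$, and index the family as $\langle S_b:b\in B\rangle$.

\bigskip

{\sc Lemma 4.2}: (after Kuratowski \cite{kur}) {\em If $m<\omega$ and $|X|\leq\aleph_m$, then there is a function $\varphi$ from $[X]^m$ to the countable subsets of $X$ such that every finite $Z\subseteq X$ with $|Z|\geq m$ has an $m$-element subset $F$ with $Z\setminus F\subseteq\varphi(F)$.}

\bigskip

{\it Proof}. For $m=0$, let $\varphi(\varnothing)=X$. For $m+1$, well-order $X$ in type at most $\omega_{m+1}$, and let $\varphi_a$ be given by the inductive hypothesis for the set of predecessors of $a$. Put $\varphi(F)=\varphi_a(F\setminus\{a\})$, where $a=\max F$. Given $Z$, apply the inductive hypothesis to $Z\setminus\{\max Z\}$. \qed

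\bigskip

Fix such a function $\varphi$ on $[A]^n$. We consider finite graphs whose vertices lie in $A\cup B$ and whose edges join $A$ to $B$, and we single out two configurations in them.

\begin{itemize}
\item A {\it fork} consists of a set $F\in[A]^n$ of vertices, distinct vertices $a,a'\in\varphi(F)$, and three common neighbors of $F$ whose neighborhoods meet $\{a,a'\}$ in $\{a,a'\}$, $\{a\}$ and $\{a'\}$, respectively.
\item A {\it crown} consists of vertices $a_0,\ldots,a_d\in A$ and $b_0,\ldots,b_d\in B$ such that $a_i$ is adjacent to $b_j$ iff $i\neq j$.
\end{itemize}

Such a graph is {\it admissible} if it is nonempty, has no isolated vertex, no fork and no crown, and satisfies $N(b)\subseteq S_b$ for each of its vertices $b\in B$. Excluding crowns will bound the VC-dimension. Excluding forks will prevent crowns from appearing when two graphs are amalgamated.

A condition $p\in\PP$ consists of an admissible graph $\Gamma_p$ with vertex set $V_p$, an integer $\ell_p\geq1$, and an injection $\eta_p:V_p\to\omega^{\ell_p}$. The label $\eta_p(z)$ must begin with $0$ if $z\in A$ and with $1$ if $z\in B$. We let $q\leq p$ if $\Gamma_p$ is an induced subgraph of $\Gamma_q$, $\ell_q\geq\ell_p$, and there is a graph homomorphism $\pi:\Gamma_q\to\Gamma_p$ such that:

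\begin{itemize}
\item[(a)] $\pi$ is the identity on $V_p$, and $\eta_q(z)\res\ell_p=\eta_p(\pi(z))$ for all $z\in V_q$;
\item[(b)] if $b,b'\in V_q\cap B$ and $\pi(b)\neq\pi(b')$, then $\pi$ is injective on the set of common neighbors of $b,b'$ in $\Gamma_q$.
\end{itemize}

By (a), $\pi$ is unique and respects the two parts. Homomorphisms send common neighbors to common neighbors, so (b) is preserved by composition and $\leq$ is transitive. Clearly $|\PP|=\lambda$.

\bigskip

{\sc Lemma 4.3}: {\em If $p\in\PP$, $b\in B$ and $\xi<\kappa$, then there is $q\leq p$ such that $\ell_q>\ell_p$ and $b$ has a neighbor $a>\xi$ in $\Gamma_q$.}

\bigskip

{\it Proof}. Choose $a\in S_b\setminus V_p$ above $\xi$. Form $\Gamma_q$ by adding $a$, adding $b$ if necessary, and joining $a$ to $b$. The new vertices have degree one, while every vertex of a fork or crown has degree at least two. So $\Gamma_q$ is admissible.

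Extend the identity on $V_p$ to a homomorphism $\pi$, respecting the parts, by sending the new edge to an old one. If $b\in V_p$, this is possible because $b$ is not isolated in $\Gamma_p$. Property (b) holds since $a$ has only one neighbor. Obtain $\eta_q(z)$ by appending to $\eta_p(\pi(z))$ a number, different for different $z$. \qed

\bigskip

{\sc Lemma 4.4}: {\em $\PP$ has the countable chain condition.}

\bigskip

{\it Proof}. Thin out a given uncountable set of conditions so that the sets $V_p$ form a $\Delta$-system with root $R$, and so that $\ell_p$, $\eta_p\res R$ and the image of the graph $\Gamma_p$ under $\eta_p$ do not depend on $p$. The set
$$
W=\bigcup\{S_b\cap S_{b'}:b,b'\in R\cap B,\ b\neq b'\}\ \cup\ \bigcup\{\varphi(F):F\in[R\cap A]^n\}
$$
is countable. So we can choose two of the conditions, $p$ and $q$, such that $V_p\setminus R$ and $V_q\setminus R$ are disjoint from $W$. Call the vertices in these two sets {\it left} and {\it right}, respectively. The map $\sigma=\eta_p^{-1}\circ\eta_q$ is an isomorphism from $\Gamma_q$ to $\Gamma_p$ that fixes $R$ pointwise.

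Let $\Gamma=\Gamma_p\cup\Gamma_q$. Both $\Gamma_p$ and $\Gamma_q$ are induced subgraphs of $\Gamma$, and no edge joins a left vertex to a right one. By the choice of $W$, a vertex in $A\setminus R$ has at most one neighbor in $R$. Therefore:
\begin{quote}
$(**)$ {\em A left vertex in $A$ and a right vertex in $A$ have at most one common neighbor.}
\end{quote}
Also, $\Gamma$ has no fork or crown whose vertices from $A$ all lie in $R$. Indeed, replacing its right vertices by their images under $\sigma$ would give one in $\Gamma_p$.

\smallskip

{\sf Claim 1}: {\em $\Gamma$ has no fork.}

\smallskip

Suppose that $F,a,a'$ belong to a fork. If $F\subseteq R$, then $a,a'\in W$, so $a,a'\in R$, which has just been excluded. By symmetry, we may thus assume that some $z\in F$ is left. The three vertices of the fork in $B$ are adjacent to $z$, so they lie in $V_p$. Every other member of $F\cup\{a,a'\}$ has two common neighbors with $z$, so it lies in $V_p$ by $(**)$. The fork is then in $\Gamma_p$, a contradiction.

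\smallskip

{\sf Claim 2}: {\em $\Gamma$ has no crown.}

\smallskip

Suppose that $a_0,\ldots,a_d,b_0,\ldots,b_d$ form a crown. Any two of the $a_i$ have at least $d-1\geq2$ common neighbors. By $(**)$ and symmetry, we may assume that they all lie in $V_p$. Since $\Gamma_p$ has no crown, some $b_j$ is right, say $b_0$. Its neighbors $a_1,\ldots,a_d$ then lie in $R$. Hence $a_0$ must be left, and its neighbors $b_1,\ldots,b_d$ lie in $V_p$.

The vertex $\sigma(b_0)$ is adjacent to $a_1,\ldots,a_d$. It is also adjacent to $a_0$, since otherwise it would complete a crown in $\Gamma_p$. As $d+1=n+2$, Lemma~4.2 lets us write
$$
\{a_0,\ldots,a_d\}=F\cup\{a_i,a_j\},\qquad |F|=n,\quad a_i,a_j\in\varphi(F).
$$
We have $a_0\in F$, since otherwise $F\subseteq R$ and the left vertex $a_0$ would belong to $W$. So $i,j\neq0$. Now $F,a_i,a_j$ and $\sigma(b_0),b_j,b_i$ form a fork in $\Gamma_p$, a contradiction.

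\smallskip

Thus $\Gamma$ is admissible. Label $z\in V_p$ by $\eta_p(z)^\frown0$, and label each right vertex $z$ by $\eta_q(z)^\frown1$. This defines a condition $r$. The map that is the identity on $V_p$ and is $\sigma$ on $V_q$ is a homomorphism to $\Gamma_p$ satisfying (a). It identifies two vertices only if one is left and the other right, so (b) follows from $(**)$. Hence $r\leq p$, and symmetrically $r\leq q$. \qed

\bigskip

{\it Proof of Theorem~1.5}. Force with $\PP$, and let $\mathcal G$ be the generic filter. By Lemma~4.4, cardinals are preserved. Since $|\PP|=\lambda=\lambda^{<\lambda}$ in the ground model, $2^{<\lambda}\leq\lambda$ in the extension.

By Lemma~4.3, there are $p_0\geq p_1\geq\cdots$ in $\mathcal G$ with $\ell_{p_j}\to\infty$. Let
$$
V=\{x\in\omega^\omega:x\res\ell_{p_j}\in\eta_{p_j}[V_{p_j}]\mbox{ for all }j\}.
$$
For $x\in V$, let $x^j$ be the vertex of $\Gamma_{p_j}$ with label $x\res\ell_{p_j}$. Join $x$ to $y$ iff $x^j$ is adjacent to $y^j$ for every $j$. The resulting graph $G=(V,E)$ is compact, and it is bipartite according to the value of $x(0)$. If $k\geq j$, then the homomorphism witnessing $p_k\leq p_j$ sends $x^k$ to $x^j$.

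\smallskip

{\em $G$ has VC-dimension at most $d$.} If $x^j,y^j$ are nonadjacent, then so are $x^k,y^k$ for all $k\geq j$. Hence, for any finite set of vertices and all large $k$, the map $x\mapsto x^k$ is an isomorphism of the induced subgraphs. A shattered set of size $d+1$ has a common neighbor, so it lies in one part of $G$. Whichever part that is, the set and the vertices cutting out its $d$-element subsets would give a crown in some $\Gamma_{p_k}$.

\smallskip

{\em $G$ contains no $K(\aleph_0,\aleph_0)$.} Let $y\neq z$ be vertices with $y(0)=z(0)=1$, and choose $j$ with $y^j\neq z^j$. If $x,w$ are distinct common neighbors of $y,z$, choose $k\geq j$ with $x^k\neq w^k$. Property (b) for $p_k\leq p_j$ gives $x^j\neq w^j$. So $y,z$ have at most $|V_{p_j}|$ common neighbors. Since any copy of $K(\aleph_0,\aleph_0)$ would have one part in $\{y:y(0)=1\}$, there is none.

\smallskip

{\em Both parameters equal $\aleph_d$.} For each vertex $z$ occurring in some condition in $\mathcal G$, let
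$$
\widetilde z=\bigcup\{\eta_p(z):p\in\mathcal G,\ z\in V_p\}.
$$
The map $z\mapsto\widetilde z$ is injective. Considering common extensions of $p$ and $p_j$ in $\mathcal G$, we see that $\widetilde z\in V$ and that this map sends the edges of each $\Gamma_p$, $p\in\mathcal G$, to edges of $G$. By Lemma~4.3 and the regularity of $\kappa$, the point $\widetilde b$ is defined for every $b\in B$ and has $\kappa$ neighbors of the form $\widetilde a$ with $a\in A$.

In particular $\cc\geq\lambda$, so $\cc=2^\kappa=2^{<\cc}=\lambda$. Lemma~2.1 now gives $\chi_\ell(G)\geq\kappa^+=\aleph_d$. Since $G$ has no perfect rectangle, Theorem~1.4(2) gives $\col(G)\leq\aleph_d$. Therefore $\chi_\ell(G)=\col(G)=\aleph_d$. Finally, Theorem~1.4(2) applied with $d-1$ shows that $\vc(G)=d$. \qed

\end{document}
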